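# A short proof of $C^{1,1}$ regularity for the Green function of the complex $k$-Hessian operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gao, Ma and Zhang on the homogeneous complex $k$-Hessian equation in a punctured $(k-1)$-pseudoconvex domain. The proof also gives the $C^{1,1}$ improvement due to Gao, Ma, Yu and Zhang. We compare the Perron envelope with explicit competitors. No approximating equation is solved, and the equation is never differentiated.

## 1. Introduction

Let $1\le k<n$, and let $\Omega\subset\mathbb C^n$ be a bounded domain containing $0$. Put
$$p=\frac{2n}{k}-2>0,\qquad \Phi(z)=-|z|^{-p},\qquad \Omega^*=\Omega\setminus\{0\},\qquad r=\operatorname{dist}(0,\partial\Omega).$$
We consider the problem
$$(dd^cu)^k\wedge\omega^{n-k}=0\ \text{ in }\Omega^*,\qquad u=-1\ \text{ on }\partial\Omega,\qquad u=\Phi+O(1)\ \text{ as }z\to0, \tag{1}$$
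where $\omega=dd^c|z|^2$.

Let $S_j$ be the $j$-th elementary symmetric function of the eigenvalues of a Hermitian matrix. The set $\Gamma_k=\{S_1>0,\dots,S_k>0\}$ is an open convex cone. Let $d$ be the signed distance to $\partial\Omega$, positive inside. As in [GMZ], $\Omega$ is *$(k-1)$-pseudoconvex* if, for some $C_\Omega>0$, the complex Hessian of $-d+C_\Omega d^2$ lies in $\Gamma_k$ on $\partial\Omega$. We write $\nabla$ and $\nabla^2$ for the real gradient and the full real Hessian.

**Theorem.** *Let $\Omega$ be $(k-1)$-pseudoconvex with $C^3$ boundary. Then (1) has a unique $k$-subharmonic solution $u\in C(\overline\Omega\setminus\{0\})$. On compact subsets of $\overline\Omega\setminus\{0\}$ it is $C^{1,1}$, and hence $C^{1,\alpha}$ for every $\alpha<1$. Moreover,*
$$-1\le u+|z|^{2-\frac{2n}k}\le r^{2-\frac{2n}k}-1, \tag{2}$$
$$|\nabla u|+|z|\,|\nabla^2u|\le C|z|^{1-\frac{2n}k}\quad\text{a.e. in }\Omega^*, \tag{3}$$
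*where $C$ depends only on $n$, $k$ and $\Omega$.*

This contains [GMZ, Theorem 1.1], with one necessary correction. The upper bound in (2) is printed there as $0$. At a boundary point nearest to the origin, $u+|z|^{-p}$ equals $r^{-p}-1$. So the printed bound can hold only if $r\ge1$, and in that case (2) implies it. The constant in (2) is optimal, and agrees with the bound derived in [GMZ, §3].

### Previous results

Harvey and Lawson [HL] obtained a unique continuous viscosity solution by the Perron method, for a large class of equations.

Gao, Ma and Zhang [GMZ] proved $C^{1,\alpha}$ regularity on smooth domains, and (3) with $\Delta u$ in place of $\nabla^2u$. Their proof has the following parts:

- the construction of a smooth strict subsolution;
- Li's existence theorem [L] for nondegenerate equations on $\Omega\setminus\overline{B_\varepsilon}$;
- weighted gradient and complex Hessian estimates, imported from [GMZ2];
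- second derivative estimates on both $\partial\Omega$ and $\partial B_\varepsilon$;
- Evans–Krylov theory and two passages to the limit.

The best result I know is that of Gao, Ma, Yu and Zhang [GMYZ], who proved $C^{1,1}$ regularity and (3) on smooth domains. They reduce the Hessian estimate to the boundary by a short argument, differentiating along rotations and dilations. They take the approximating solutions, the gradient estimate and the boundary estimates from [GMZ].

For an octonionic analogue, Ma, Wu and Zhu [MWZ] also obtain the gradient estimate from rotations and dilations. They too need smooth solvability of a nondegenerate problem, and estimates on the inner and outer boundaries.

The corresponding theorem for $k=n$ is due to Guan [G] and Błocki [B1].

### What is new

The main contribution is the proof, which uses none of the five parts listed above. Its only inputs are the basic properties of $k$-subharmonic functions stated in §2. It rests on two points.

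1. If $T$ is $\lambda$ times a unitary map, the operation $v\mapsto\lambda^p\,v\circ T$ fixes $\Phi$. So the envelope can be compared with its own transforms, with no inner boundary and no derivative estimate at the pole.
2. The boundary second derivative estimates can be replaced by two short comparisons for the envelope itself (Steps 2 and 3 in §4).

There are two by-products. A $C^3$ boundary suffices, and the regular part $u-\Phi$ satisfies an estimate stronger than (3):
$$|z|\,|\nabla(u-\Phi)|+|z|^2\,|\nabla^2(u-\Phi)|\le C\quad\text{a.e. in }\Omega^*. \tag{4}$$

Several ideas are borrowed. Comparing an envelope with its translates goes back to Walsh [W]. Second differences along holomorphic maps were used by Bedford and Taylor [BT], and for Green functions by Błocki [B1]. Rotations and dilations appear in infinitesimal form in [GMYZ, MWZ]. Step 2 is a finite version of the boundary vector field argument of Caffarelli, Nirenberg and Spruck [CNS].

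## 2. Preliminaries

Constants $C$, $c$, $A$, $M$, $N$ and those implied by $O(\cdot)$ depend only on $n$, $k$ and $\Omega$. The constant $C$ may change from line to line. A *similarity* is a positive multiple of a unitary map.

### Standard facts

We use the following properties of the class $SH_k$ of $k$-subharmonic functions; see [B2].

**(F1)** $SH_k$ is a convex cone of subharmonic functions. A $C^2$ function belongs to it exactly when its complex Hessian lies in $\overline{\Gamma}_k$. The class is preserved by mollification, and by composition with translations and similarities. It contains the upper semicontinuous regularization of the supremum of any subfamily that is uniformly bounded above.

**(F2) Gluing.** Let $U\subset U'$ be open, $w\in SH_k(U')$ and $v\in SH_k(U)$. Suppose that $\limsup_{z\to\zeta}v(z)\le w(\zeta)$ for all $\zeta\in\partial U\cap U'$. Then the function equal to $\max(v,w)$ on $U$ and to $w$ elsewhere is in $SH_k(U')$.

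**(F3) Comparison.** For continuous $w\in SH_k$, the Hessian measure $(dd^cw)^k\wedge\omega^{n-k}$ is the weak limit of the Hessian measures of the mollifications of $w$. Suppose that $U$ is bounded and that $w\in SH_k(U)\cap C(\overline U)$ has zero Hessian measure. If $v\in SH_k(U)$ and $\limsup v\le w$ on $\partial U$, then $v\le w$ in $U$.

The eigenvalues of the complex Hessian of $\Phi$ are a positive multiple of $(1-\frac nk,1,\dots,1)$. At this vector $S_j=\binom nj(1-\frac jk)$. Thus $\Phi$ is $k$-subharmonic in $\mathbb C^n\setminus\{0\}$, with zero Hessian measure.

### A defining function

Take a large multiple of $-d+C_\Omega d^2$ near $\partial\Omega$. Extend it to $\rho\in C^3(\mathbb C^n)$, negative in $\Omega$, positive outside $\overline\Omega$, and constant near infinity.

Fix $\tau>0$ so small that on the compact set $K=\{-\tau\le\rho\le0\}$ we have $z\ne0$, $\nabla\rho\neq0$, and the complex Hessian of $\rho-|z|^2$ lies in $\Gamma_k$. This is possible because $\Gamma_k$ is an open cone. Put $V=\{-\tau<\rho<0\}$. Then $\rho$ and all the functions
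$$\psi_x(z)=\rho(z)-|z-x|^2,\qquad x\in\mathbb C^n,$$
are negative and $k$-subharmonic in $V$.

### Similarities

**Lemma 1.** *Let $a,h\in\mathbb C^n$, with $a\ne0$ and $\delta=|h|/|a|<1$. There are similarities $T_\pm$, of ratios $\lambda_\pm=|a\pm h|/|a|$, such that*
$$T_\pm a=a\pm h,\qquad \|T_\pm-I\|\le\delta,\qquad \|T_++T_--2I\|\le\delta^2 .$$

*Proof.* Since $n\ge2$, we can choose unitary coordinates in which $a=|a|e_1$ and $h=|a|(\alpha e_1+\beta e_2)$. Take
$$T_\pm=\begin{pmatrix}1\pm\alpha&\mp\bar\beta\\ \pm\beta&1\pm\bar\alpha\end{pmatrix}\oplus\lambda_\pm I_{n-2}.$$
The columns are orthogonal and have length $\lambda_\pm$. The bounds follow from $|\alpha|^2+|\beta|^2=\delta^2$, $|\lambda_\pm-1|\le\delta$, and $2\le\lambda_++\lambda_-\le2\sqrt{1+\delta^2}$. ∎

## 3. The envelope

Let
$$\mathcal F=\{v\in SH_k(\Omega^*):\ v\le0,\ \ v-\Phi\text{ is bounded above near }0\},\qquad G=\sup_{v\in\mathcal F}v .$$
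We shall show that $u=G-1$ is the required solution.

**Lemma 2.** *Let $\Omega'\subset\Omega$ be a domain containing $0$. Let $w\in C(\overline{\Omega'}\setminus\{0\})$ be $k$-subharmonic with zero Hessian measure in $\Omega'\setminus\{0\}$. Suppose that $w=0$ on $\partial\Omega'$ and $w=\Phi+O(1)$ at $0$. Then $G\le w$ in $\Omega'\setminus\{0\}$.*

*Proof.* Let $v\in\mathcal F$ and $0<\theta<1$. Then $v-\theta w\to-\infty$ at $0$. By (F3), $v\le\theta w$ in $\Omega'\setminus\overline{B_\varepsilon}$ for all small $\varepsilon$. Let $\varepsilon\to0$ and then $\theta\to1$. ∎

Apply this with $\Omega'=B_r$ and $w=\Phi+r^{-p}$. This function is nonnegative outside $B_r$, and $\Phi\in\mathcal F$. Therefore
$$\Phi\le G\le\min(0,\ \Phi+r^{-p})\quad\text{in }\Omega^*, \tag{5}$$
which gives (2).

By (5) and (F1), the upper semicontinuous regularization of $G$ lies in $\mathcal F$. It therefore equals $G$, so $G\in\mathcal F$. By the strong maximum principle, $G<0$ in $\Omega^*$. We extend $G$ by $0$ outside $\Omega$. The extension is upper semicontinuous on $\mathbb C^n\setminus\{0\}$.

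The following principle is our main tool.

> **(★)** Let $U\subset\Omega^*$ be open. Let $v\le0$ be upper semicontinuous on $\overline U\cap\Omega^*$ and $k$-subharmonic in $U$. If $0\in\overline U$, assume that $v-\Phi$ is bounded above near $0$. If $v\le G$ on $\partial U\cap\Omega^*$, then $v\le G$ in $U$.

Indeed, gluing $v$ to $G$ by (F2) produces a member of $\mathcal F$.

Next, there are constants $0<c<A$ such that
$$A\rho\le G\le c\rho\quad\text{in }V. \tag{6}$$
For the lower bound, choose $A$ with $A\rho\le\Phi$ on $\{\rho=-\tau\}$, and apply (★) in $V$.

The upper bound is Hopf's lemma. For large $N$, the function $1-e^{-N\rho}$ is superharmonic in $V$. For small $\varepsilon>0$ we have $G\le\varepsilon(1-e^{-N\rho})$ on $\partial V$, hence in $V$. Finally, $1-e^{-N\rho}\le N\rho$.

In particular, $G\to0$ at $\partial\Omega$.

## 4. Four comparisons

Put $W(z)=|z|^pG(z)$. By (5),
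$$G-\Phi=|z|^{-p}(W+1),\qquad 0\le W+1\le C|z|^p\quad\text{in }\Omega^*. \tag{7}$$

In Steps 1 and 4 we take $a,\,a\pm h\in\Omega^*$, with $\delta=|h|/|a|$ smaller than a fixed small constant. With $T_\pm$ from Lemma 1, we set
$$G_\pm(z)=\lambda_\pm^p\,G(T_\pm z).$$
These functions are nonpositive and upper semicontinuous on $\mathbb C^n\setminus\{0\}$. They are $k$-subharmonic where $T_\pm z\in\Omega^*$. Since $\lambda_\pm^p\Phi(T_\pm z)=\Phi(z)$, the differences $G_\pm-\Phi$ are bounded near $0$. Also
$$|a|^pG_\pm(a)=W(a\pm h).$$

### Step 1. First differences

*The function $W$ is locally Lipschitz in $\Omega^*$, and*
$$|\nabla W|\le C|z|^{p-1},\qquad |\nabla(G-\Phi)|\le C|z|^{-1}\quad\text{a.e.} \tag{8}$$

*Proof.* Let $U=\{z\in\Omega^*:T_+z\in\Omega\}$. If $\zeta\in\partial U\cap\Omega^*$, then $T_+\zeta\in\partial\Omega$. Hence $G_+(\zeta)=0$ and $|\rho(\zeta)|\le C\delta$. By (6), $G(\zeta)\ge-C\delta$.

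So (★) gives $G_+-C\delta\le G$ in $U$. At the point $a$ this reads
$$W(a+h)-W(a)\le C|a|^{p-1}|h| .$$
Exchanging the two points gives the local Lipschitz property and the first bound. The second follows from (7). ∎

Since $G\to0$ at $\partial\Omega$, the extended function $G$ is Lipschitz outside every ball centred at $0$.

### Step 2. Points at the same depth

*If $x,y\in V$ and $\rho(x)=\rho(y)=-t$, then*
$$G(x)\ge G(y)-Ct\,|x-y|. \tag{9}$$

*Proof.* Put $s=|x-y|$. Since $G(y)-G(x)\le At$ by (6), we may assume that $s$ is smaller than a fixed small constant.

Regard gradients as vectors in $\mathbb C^n$. Since $|\nabla\rho|$ is bounded below on $K$, Lemma 1 gives a similarity $T$ with
$$T\nabla\rho(y)=\nabla\rho(x),\qquad \|T-I\|\le Cs.$$
Its adjoint $T^*$ is a similarity, and is the transpose of $T$ as a real linear map. Put
$$g(z)=y+T^*(z-x),\qquad f=\rho\circ g-\rho .$$
Then $f(x)=0$ and $\nabla f(x)=0$. On a fixed ball containing $\overline\Omega$ we have $|g(z)-z|\le Cs$. Since $\rho\in C^3$, on that ball we also have
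$$\nabla^2f=T\,(\nabla^2\rho\circ g)\,T^*-\nabla^2\rho=O(s).$$
Taylor's formula gives $|f(z)|\le Cs|z-x|^2$ on $\overline\Omega$.

Since $s$ is small, $g(K)$ stays a fixed distance from $0$. Let $U=\{z\in V:g(z)\in\Omega\}$. At a point $\zeta\in\partial U\cap\Omega^*$ there are two possibilities.

- $\rho(\zeta)=-\tau$. Then $G(g(\zeta))-G(\zeta)\le Cs$, by Step 1.
- $\zeta\in V$ and $g(\zeta)\in\partial\Omega$. Then, by (6),
$$G(g(\zeta))-G(\zeta)\le-A\rho(\zeta)=Af(\zeta)\le Cs|\zeta-x|^2 .$$

Now $-\psi_x(\zeta)=|\rho(\zeta)|+|\zeta-x|^2$. So for a large constant $M$, in both cases,
$$G\circ g+Ms\,\psi_x\le G\quad\text{at }\zeta .$$
The left side is negative and $k$-subharmonic in $U$. By (★), the inequality holds throughout $U$. At $x\in U$ it reads $G(y)-Mst\le G(x)$. ∎

### Step 3. Points at different depths

*If $y\in V$ and $\rho(y)<\rho(z)<0$, then*
$$G(z)\ge\frac{G(y)}{\rho(y)}\,\rho(z)-C\big(\rho(y)^2+|z-y|^2\big). \tag{10}$$

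*Proof.* Put $t=-\rho(y)$ and $q=G(y)/\rho(y)$. By (6), $c\le q\le A$. If $\rho(x)=-t$, then (9) and Young's inequality give, for a constant $N$,
$$G(x)\ge-qt-Ct|x-y|\ge-qt-Nt^2-c|x-y|^2 .$$
This says that $G\ge v$ on $\{\rho=-t\}$, where
$$v(z)=(q+Nt)\rho(z)-c|z-y|^2=(q-c+Nt)\rho(z)+c\,\psi_y(z).$$
Since $q\ge c$, the function $v$ is negative and $k$-subharmonic in $V$. By (★), $G\ge v$ in $\{-t<\rho<0\}$. There $Nt\rho\ge-Nt^2$, and (10) follows. ∎

### Step 4. Second differences

*For $a$ and $h$ as above,*
$$W(a+h)+W(a-h)-2W(a)\le C|a|^{p-2}|h|^2. \tag{11}$$

*Proof.* Let $U=\{z\in\Omega^*:T_+z\in\Omega,\ T_-z\in\Omega\}$. It suffices to prove
$$\tfrac12(G_++G_-)-C\delta^2\le G\quad\text{on }\partial U\cap\Omega^*. \tag{12}$$
Indeed, (★) then gives the same inequality in $U$, and at the point $a$ it is (11).

Let $\zeta\in\partial U\cap\Omega^*$. Both points $T_\pm\zeta$ lie in $\overline\Omega$, and at least one lies on $\partial\Omega$. By symmetry, assume $T_-\zeta\in\partial\Omega$, and put $y=T_+\zeta$. Then $|y-\zeta|$, $\rho(\zeta)$, $\rho(y)$ and $G(y)$ are all $O(\delta)$. Hence
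$$G_+(\zeta)+G_-(\zeta)=\lambda_+^pG(y)=G(y)+O(\delta^2).$$
So (12) will follow from
$$2G(\zeta)\ge G(y)-C\delta^2. \tag{13}$$

Taylor's formula and Lemma 1 give
$$\rho(y)-2\rho(\zeta)=\rho(T_+\zeta)+\rho(T_-\zeta)-2\rho(\zeta)\le C\delta^2. \tag{14}$$

If $\rho(y)\ge\rho(\zeta)$, then (14) gives $-\rho(\zeta)\le C\delta^2$. By (6), $G(\zeta)\ge-C\delta^2$. Since $G(y)\le0$, this proves (13).

If $\rho(y)<\rho(\zeta)$, put $q=G(y)/\rho(y)\in[c,A]$. Then (10) and (14) give
$$2G(\zeta)\ge2q\rho(\zeta)-C\delta^2\ge q\rho(y)-C\delta^2=G(y)-C\delta^2,$$
which is again (13). ∎

## 5. Proof of the theorem

**Regularity.** Let $e$ be a real unit vector. Put $h=se$ in (11), divide by $s^2$, and let $s\to0$. This gives $\partial_e^2W\le C|z|^{p-2}$ as distributions in $\Omega^*$. By (7), (8) and the product rule,
$$\partial_e^2(G-\Phi)\le C|z|^{-2}. \tag{15}$$
Since $\Omega$ is bounded, it follows that $\partial_e^2G\le C|z|^{-p-2}$ for every $e$.

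Complete $e$ to an orthonormal basis and use $\Delta G\ge0$. This gives $\partial_e^2G\ge-(2n-1)C|z|^{-p-2}$. By polarization, $\nabla^2G$ is a locally bounded function, with $|\nabla^2G|\le C|z|^{-p-2}$. Together with (8), this is (3).

In particular, for $0<\varepsilon<r$, the Hessian of $G$ is bounded in the $C^3$ domain $\Omega\setminus\overline{B_\varepsilon}$. So $G$ is $C^{1,1}$ up to its boundary.

**The equation.** The Hessians of the mollifications of $G$ are locally uniformly bounded, and converge almost everywhere to that of $G$. By (F1) and (F3), $(G_{i\bar j})\in\overline\Gamma_k$ almost everywhere, and the Hessian measure of $G$ has density a constant multiple of $S_k(G_{i\bar j})$.

Suppose this density is positive on a set of positive measure. By Rademacher's theorem, there is then a point $a$ where $\nabla G$ is differentiable, $(G_{i\bar j})\in\overline\Gamma_k$, and $S_k(G_{i\bar j})>0$. By Maclaurin's inequalities, $(G_{i\bar j}(a))\in\Gamma_k$.

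Let $P$ be the second order Taylor polynomial of $G$ at $a$, so that $G=P+o(|z-a|^2)$. Fix $\eta>0$ such that $P-\eta|z-a|^2$ is $k$-subharmonic. For small $s$, the function
$$v=P-\eta|z-a|^2+\tfrac12\eta s^2$$
is negative on $\overline{B_s(a)}$, because $G(a)<0$. It is also at most $G$ on $\partial B_s(a)$. But $v(a)>G(a)$, contradicting (★).

So the Hessian measure of $G$ vanishes. By (5) and (6), $u=G-1$ solves (1) and satisfies (2).

**Uniqueness.** Let $\tilde u\in C(\overline\Omega\setminus\{0\})$ be any $k$-subharmonic solution of (1), and put $w=\tilde u+1$. The maximum principle for subharmonic functions gives $w\le0$. Hence $w\in\mathcal F$, and $w\le G$. Lemma 2 with $\Omega'=\Omega$ gives $G\le w$. This completes the proof of the theorem. ∎

## 6. Two complements

**Proof of (4).** Put $H=G-\Phi$. The gradient bound is (8).

For the Hessian, fix a point $z$ where $\nabla G$ is differentiable, $(G_{i\bar j})\in\overline\Gamma_k$, and (15) holds for all $e$. Almost every point has these properties. Choose unitary coordinates with $z$ on the first axis.

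By convexity of $\overline\Gamma_k$, we have $S_k(\Phi_{i\bar j}+tH_{i\bar j})\ge0$ for $0\le t\le1$, with equality at $t=0$. So the coefficient of $t$ in this polynomial is nonnegative. Since $(\Phi_{i\bar j})$ is a positive multiple of $\operatorname{diag}(1-\frac nk,1,\dots,1)$, this says
$$H_{1\bar1}+\frac{n-k}{k(n-1)}\sum_{j\ge2}H_{j\bar j}\ge0 .$$
All the coefficients are positive, so (15) gives $H_{j\bar j}\ge-C|z|^{-2}$ for each $j$. The matrix $C|z|^{-2}I-\nabla^2H$ is positive semidefinite by (15), and now has trace $O(|z|^{-2})$. Hence $|\nabla^2H|\le C|z|^{-2}$. ∎

**The case $k=n\ge2$.** Take $p=0$ and $\Phi=\log(|z|/R)$, where $\Omega\subset B_R$. Replace $r^{-p}$ in §3 by $\log(R/r)$. Then $W=G$, so (7) and the derivative estimates for $G-\Phi$ are not needed. The rest of §§3–5 is unchanged. It shows that the pluricomplex Green function of a bounded strictly pseudoconvex $C^3$ domain is $C^{1,1}$ up to the boundary away from the pole, with $|z||\nabla G|+|z|^2|\nabla^2G|\le C$. This recovers the regularity theorem of [G, B1].
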